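\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ea}{\mathcal E^{[a]}}
\newcommand{\En}{\mathcal E^{[a],N}}
\newcommand{\ct}{\mathcal T}
\newcommand{\lz}{\preccurlyeq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\nn}[1]{\|#1\|_*}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Inferring Interaction Rules from One Trajectory\\ without a Coercivity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least squares estimator of Bongini, Fornasier, Hansen and Maggioni
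for the Lipschitz interaction kernel of a first order system of $N$ agents,
observed along one trajectory. Their convergence theorem assumes that the
mean-field error functional is coercive, and bounds the squared error by a
quantity of order $N^{-1/d}$. We remove the coercivity assumption in every
dimension $d\ge2$, for initial densities which are bounded, mildly regular, and
positive on a connected domain. If the hypothesis sets are fine enough, the
estimator converges uniformly on all the distances explored by the mean-field
dynamics, even when the mean-field problem has several solutions. On distances
below the initial diameter the squared error is at most $N^{-2+o(1)}$, and the
exponent $2$ is optimal. The proof extracts the kernel from the fluctuations of
the empirical measure by means of a random B\'ezout identity.
\end{abstract}

{\bf Keywords}: interaction kernel learning, mean-field limit, coercivity,
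B\'ezout identity, optimal recovery

\section{Introduction}

Does a single recording of a large swarm determine the rule by which its members
interact? If so, how does the accuracy improve with the size of the swarm? Each
agent feels only an average of many forces, and averaging erases the fine
structure of the rule. We show that the randomness of the initial positions
preserves enough of this structure for the rule to be recovered.

\subsection{The model and the variational approach}

We adopt the setting of \cite{BFHM}. Let
$X=L_\infty(\R_+)\cap W^1_{\infty,\mathrm{loc}}(\R_+)$ and
$F^{[b]}(z)=-b(|z|)z$ for $z\in\R^d$. An unknown kernel $a\in X$ drives the system
\[
\dot x_i(t)=\bigl(F^{[a]}*\mu^N(t)\bigr)(x_i(t)),\qquad
\mu^N(t)=\frac1N\sum_{j=1}^N\delta_{x_j(t)},\qquad t\in[0,T].
\]
The initial positions are independent, with a compactly supported law $\mu_0$.
The mean-field limit $\mu(t)$ is the push-forward of $\mu_0$ by the locally
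bi-Lipschitz flow $\ct_t$ of $F^{[a]}*\mu(t)$. All these measures are supported
in a fixed ball $B_R=B(0,R)$; see \cite[Section 2]{BFHM}. Put $K=[0,2R]$ and
\[
X_{M,K}=\{b\in W^1_\infty(K):\|b\|_{L_\infty(K)}+\|b'\|_{L_\infty(K)}\le M\},
\]
with $M>0$ so large that $a\in X_{M,K}$. Writing
$Q(\varphi,\nu)=\int|F^{[\varphi]}*\nu|^2d\nu$, the discrete and the mean-field
error functionals are
\[
\En(b)=\frac1T\int_0^TQ(b-a,\mu^N(t))\,dt,\qquad
\Ea(b)=\frac1T\int_0^TQ(b-a,\mu(t))\,dt .
\]
The first can be computed from the observed positions and velocities. The
estimator $\wh a_N$ is any minimizer of $\En$ over a closed set
$V_N\subset X_{M,K}$ such that
\begin{equation}\label{approx}
\inf_{b\in V_N}\|a-b\|_{L_\infty(K)}\le C_1N^{-\alpha}.
\end{equation}
Errors are weighted by the measure $\rho$ on $\R_+$ defined by
\[
\int g\,d\rho=\frac1T\int_0^T\iint g(|x-y|)\,|x-y|^2\,d\mu(t)(x)\,d\mu(t)(y)\,dt .
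\]

\subsection{The coercivity condition and its drawbacks}

The main theorem of \cite{BFHM} identifies $a$ under the hypothesis
\begin{equation}\label{coer}
c_T\|b-a\|^2_{L_2(\R_+,\rho)}\le\Ea(b),\qquad b\in X_{M,K},
\end{equation}
with $c_T>0$. It bounds $\|\wh a_N-a\|^2_{L_2(\R_+,\rho)}$ by a multiple of
$N^{-\alpha}+\mathcal W_1(\mu^N(0),\mu_0)$. When $\mu_0$ has a density, the
Wasserstein term is at least of order $N^{-1/d}$. More seriously, \eqref{coer} is
then false: Lang and Lu \cite{LL} showed that the mean-field problem is
ill-posed. Even uniqueness can fail; see Section \ref{sec:sharp}.

Later work has mostly followed two routes. In the first, $N$ is fixed and the
number of independent experiments grows \cite{LZTM,LMT}. For independent agents
the \emph{expected} functional is coercive with a constant of order $1/N$
\cite{LZTM,LLMTZ}. Wang, Seroussi and Lu \cite{WSL} found the minimax rate in
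the number of experiments, and proposed the rate in $N$ as a problem for future
research.

The second route assumes some nondegeneracy of the limit problem. For diffusive
systems the kernel is obtained by deconvolution, under conditions on the Fourier
transform of the mean-field law \cite{YCY,NPR}. Inoue and Kalise \cite{IK} treat
a fixed finite dictionary with a nondegenerate mean-field design matrix, and
Zhang, Wang and Lu \cite{ZWL} replace coercivity by spectral conditions. For
snapshots of steady states, Hao, Maggioni and Zhong \cite{HMZ} prove
identifiability up to scale under a hypothesis on the null space of the
empirical problem. To our knowledge, the following question has remained open.
\begin{itemize}
\item[(Q)] Does $\wh a_N$ converge to $a$ when nothing is assumed about the
functional $\Ea$, and at which rate?
\end{itemize}

\subsection{Learning from fluctuations}

Our hypothesis concerns the initial law alone.
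\begin{itemize}
\item[(H)] $d\ge2$, and $\Omega\subset\R^d$ is a bounded connected open set of
diameter $D$. The law $\mu_0$ has a density $f\in L_\infty\cap H^s(\R^d)$, for
some $s\in(0,1]$, which vanishes outside $\Omega$ and is bounded away from zero
on compact subsets of $\Omega$.
\end{itemize}
The uniform law on a cube, used in the experiments of \cite{BFHM}, satisfies (H).
We call a quantity \emph{negligible} if it is $O(N^{-A})$ for every $A$. An event
holds \emph{with overwhelming probability} (w.o.p.) if its complement has
negligible probability. Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H)}, $a\in X$, and \eqref{approx} with $\alpha>1/2$. The following
hold for every choice of the minimizers $\wh a_N$.
\begin{itemize}
\item[\rm(i)] Almost surely, $\wh a_N\to a$ uniformly on $\supp\rho$, and hence
in $L_2(\R_+,\rho)$.
\item[\rm(ii)] For every $r<D$ and $\beta>0$, w.o.p.
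\[
\|\wh a_N-a\|^2_{L_2([0,r],\rho)}\le N^{\beta-\min\{(4\alpha-2)/3,\;2\}} .
\]
\end{itemize}
\end{theorem}

Piecewise linear functions on a mesh of size $N^{-1}$ give the rate
$N^{-2/3+o(1)}$, and a mesh of size $N^{-2}$ gives $N^{-2+o(1)}$, whatever the
dimension. Neither the exponent $2$ nor the threshold $1/2$ can be improved
(Section \ref{sec:sharp}). If $a$ and the elements of $V_N$ vanish beyond some
$r<D$, then (ii) is a bound in $L_2(\R_+,\rho)$. In general we prove convergence,
but no rate, at distances close to $D$ or larger. As in \cite{BFHM}, the
observations are exact.

The theorem rests on a substitute for \eqref{coer} which holds for a single
random configuration.

\begin{theorem}\label{snap}
Assume {\rm(H)}, and let $r<D$ and $\beta>0$. Then w.o.p., simultaneously for all
$\varphi\in H^1(K)$, the measure $\nu=\mu^N(0)$ satisfies
\begin{equation}\label{eq:snap}
\|F^{[\varphi]}\|^2_{L_2(B_r)}\le
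N^\beta\Bigl(N\,Q(\varphi,\nu)+N^{-2}\|\varphi\|^2_{H^1(0,D)}\Bigr).
\end{equation}
\end{theorem}

For laws outside (H), condition \eqref{coer} may hold. In that case standard
arguments already remove the dimension from the rate of \cite{BFHM}.

\begin{proposition}\label{coercase}
Let $d\ge1$, let $\mu_0$ be any compactly supported law, and assume
\eqref{approx} and \eqref{coer}. Then for every $\beta>0$, w.o.p.,
$\|\wh a_N-a\|^2_{L_2(\R_+,\rho)}\le N^{\beta-\min\{2\alpha,1\}}$.
\end{proposition}

\subsection{Outline of the method}

The field $F^{[\varphi]}*\nu$ is the sum of a mean part and a fluctuation of size
$N^{-1/2}$. We must exclude that they cancel on $\Omega$. At high frequencies
this follows from concentration of measure. At low frequencies we perturb the law
randomly by $O(N^{-1/2})$, and use the perturbation to build a test function which
annihilates everything else. Such a perturbation does not affect events of
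overwhelming probability.

Several ingredients are borrowed. Local deconvolution by B\'ezout identities
appears in the work of Berenstein, Gay and Yger \cite{BGY}. Our determinant count
is in the spirit of Siegel's lemma, the change of measure is Le Cam's contiguity
argument, and the frequency windows are Ehrenpreis cutoffs. Matrix Chernoff
bounds are used for sampling as in \cite{CDL}, decoupling is as in \cite{dG}, and
the comparison with independent agents is as in \cite{Sz}.

Section \ref{sec:pre} contains preliminaries. Theorem \ref{snap} is proved in
Section \ref{sec:snap} and Theorem \ref{main} in Section \ref{sec:main}. The
classical results that we use are stated in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}

Throughout, $N$ is large and $L=2\lceil(\log N)^{1.01}\rceil$. Thus $e^{-cL}$ is
negligible, whereas $\exp(L^{0.96})=N^{o(1)}$. We write $A\lz B$ if $A\le c_NB$
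for a deterministic sequence $c_N=N^{o(1)}$ that depends only on fixed parameters.
We denote by $\|\cdot\|$ the norm of $L_2(\R^d)$ and by $d\theta$ the normalized
measure on $S^{d-1}$. We put $\wh g(\xi)=\int e^{-i\xi\cdot x}g(x)dx$ and
$\Omega_\varepsilon=\{x\in\Omega:\dist(x,\partial\Omega)>\varepsilon\}$.
``Type $r$'' means entire of exponential type at most $r$.

We shall need Theorem \ref{snap} for slightly deformed laws. In Sections
\ref{sec:pre} and \ref{sec:snap}, $\nu$ is therefore the empirical measure of
independent points $X_1,\dots,X_N$ of law $\pi=f_N\,dx$, where $f$ is as in (H) and
\begin{itemize}
\item[(H$'$)] the densities $f_N$ are uniformly bounded and supported within
distance $o(1)$ of $\Omega$; for each $\varepsilon>0$ we have
$f_N\ge c_\varepsilon>0$ on $\Omega_\varepsilon$ for large $N$; and
$\|f_N-f\|\le CN^{-\omega}$ for some $\omega>0$.
\end{itemize}
Fix $\beta\in(0,1/4]$ and set $N_*=N^{1-\beta}$. On
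$\mathcal H=\{\varphi\in H^1(\R_+):\varphi=0\text{ on }[D,\infty)\}$ we use the
Hilbert norm
\[
\nn\varphi^2=\|F\|^2+N_*^{-2}\|\varphi'\|^2_{L_2(\R_+)},\qquad F=F^{[\varphi]}.
\]
The quantities $\|F\|_\infty$, $\|\nabla F\|$ and the $\frac12$-H\"older constant
of $F$ are at most $CN_*\nn\varphi$. An estimate said to hold w.o.p.\ holds on
one event for all $\varphi\in\mathcal H$.

\begin{lemma}\label{geo}
Let $r<D$. There is $x_0\in\Omega$ such that, for all small $\delta>0$, we have
$B(x_0,2\delta)\subset\Omega_\delta$, and the sets
$E_{x,\varrho}=\{\theta\in S^{d-1}:x+\varrho\theta\in\Omega_\delta\}$ have measure
at least $c(\delta)>0$ for $x\in B(x_0,\delta)$ and $0<\varrho\le r+\delta$.
\end{lemma}

\begin{proof}
Join two points $x_0,y_0$ with $|x_0-y_0|>r$ by a path in $\Omega$. Take $\delta$
so small that $|x_0-y_0|>r+2\delta$ and the path lies in $\Omega_{4\delta}$. After
adding the segment from $x$ to $x_0$, the path meets $\partial B(x,\varrho)$ at
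some $y\in\Omega_{3\delta}$, and $B(y,\delta)\subset\Omega_\delta$.
\end{proof}

\subsection{Frequency windows}

Given $\delta\in(0,1)$, put $\ell=10L/\delta$ and
$v(\tau)=\bigl(\frac{\sin(\delta\tau/L)}{\delta\tau/L}\bigr)^L$. This function has
type $\delta$, so by Poisson summation $\sum_{j\in\mathbb Z}v(\tau-j)$ is a
constant, which is at least $1$. Let $w$ be $v$ divided by this constant. For
integers $k\ge0$ and real $\tau$ define
\[
W_k(\tau)=\sum_{|j|=k}w(\tau-j),\qquad
\wt W_k(\tau)=\sum_{||j|-k|\le\ell}w(\tau-j),\qquad t_k=\bigl||\tau|-k\bigr| .
\]
The windows are even and of type $\delta$. They satisfy
$0\le W_k\le\wt W_k\le1$, $\sum_kW_k=1$ and $\sum_k\wt W_k\le2\ell+1$. By (A1),
the Fourier multipliers $W_k(|\nabla|)$ and $\wt W_k(|\nabla|)$ have kernels
supported in $\overline B_\delta$.

\begin{lemma}\label{win}
Uniformly in $k$, $\tau\in\R$ and $0\le q\le L^{0.94}$, we have
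$(1+|\tau|)^qv\lz1$ and $(1+t_k)^q\wt W_k\lz1$. The second quantity is negligible
where $t_k\ge2\ell$, and $(1+t_k)^q(1-\wt W_k)W_k$ is negligible everywhere.
\end{lemma}

\begin{proof}
We have $v\le\min\{1,(L/\delta|\tau|)^L\}$. Hence $(1+|\tau|)^{q+2}v$ is $\lz1$,
and is negligible for $|\tau|\ge\ell/2$. The indices $j$ occurring in $\wt W_k$
satisfy $|\tau-j|\ge t_k-\ell$, which gives the assertions on $\wt W_k$. For the
last one, use the decay of $W_k$ if $t_k\ge\ell/2$. Otherwise all indices
occurring in $1-\wt W_k$ satisfy $|\tau-j|\ge\ell/2$.
\end{proof}

\subsection{Upper bounds on fluctuations}

\begin{lemma}\label{fluc}
Let $\nu'$ be the empirical measure of $N'\in[N_*,N]$ independent points of law
$\pi$. Then w.o.p.
\[
\|F*(\nu'-\pi)\|^2\lz\frac{\nn\varphi^2}{N'},\qquad
\|F*(\nu'-\pi)\|_\infty^2\lz\frac{N_*}{N'}\nn\varphi^2 .
\]
\end{lemma}

\begin{proof}
By (A2) and a grid of polynomial size, w.o.p.\
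$|\wh{\nu'}-\wh\pi|^2\lz1/N'$ on $\{|\xi|\le N^2\}$. Higher frequencies contribute
at most $4N^{-4}\|\nabla F\|^2$. This proves the first bound. Next,
\[
\varphi(\varrho)^2\le2\int_\varrho^D|\varphi\varphi'|
\le C\varrho^{-(d+1)/2}N_*\nn\varphi^2 .
\]
So the components of $\varphi\mapsto F(z)$ have squared norm at most
$C\min\{N_*^2,N_*|z|^{(3-d)/2}\}$ in the dual of $\mathcal H$. At $z=x-X_j$ the
expectation of this bound is at most $CN_*$. Now (A2) gives the second estimate at
each fixed $x$. H\"older continuity extends it from a grid of mesh $N^{-4}$ to
the whole (bounded) support.
\end{proof}

\section{The learning problem for one configuration}\label{sec:snap}

We first recover $F$ from the field $F*\nu$ on $\Omega_\varepsilon$. We then
recover this field from its values at the agents.

\subsection{A random B\'ezout identity}

In this subsection $P\cdot b=\sum_lP_lb_l$, and $\|\cdot\|_{\mathbb D}$ is the
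supremum norm on the unit disc.

\begin{lemma}\label{bez}
Fix $C_0$, and let $n=\lceil L^{0.9}\rceil$. Let $b_1,\dots,b_{2n}$ be holomorphic
and bounded by $e^{C_0L}$ on $\{|z|<8\}$, and let $g$ be uniform on $[-1,1]^{2n}$.
For $L$ large in terms of $C_0$, with probability at least $1-e^{-L}$ there are
polynomials $P_1,\dots,P_{2n}$ of degree at most $CL^{0.8}$ with
\[
g\cdot P\equiv1,\qquad\|P\cdot b\|_{\mathbb D}\le e^{-L},\qquad
\|P_l\|_{\mathbb D}\le\exp(CL^{0.9}).
\]
Here $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Truncating the Taylor series, with error $e^{-2L}$ on $\{|z|\le4\}$, we may assume
that the $b_l$ are polynomials of degree at most $CL$.

\emph{Step 1: the identity at one point.} Fix $\zeta\in\C$, an integer
$1\le J\le L$, and a set $I$ of $n$ indices. Put $u(z)=(z-\zeta)/(1+|\zeta|)$ and
$\Lambda_J=\exp\bigl(CL^2/(nJ)+CL^{0.2}\bigr)$. We claim that, with probability at
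least $1-\exp(-L^{1.1}/2)$ over $(g_l)_{l\in I}$, there are polynomials
$(P_l)_{l\in I}$ of degree less than $J$ such that
\[
g\cdot P(\zeta)=1,\qquad\|P\cdot b\|_{\mathbb D}\le\Lambda_Je^{-2L},
\]
and the moduli of all their coefficients in powers of $u$ sum to at most $\Lambda_J$.

For $0\le j<J$ and $l\in I$ consider the vectors
\[
\bigl(e^{4L}u^jb_l,\;e_{j,l}\bigr)\in L_2(\{|z|=4\})\oplus\C^{nJ},
\]
where $(e_{j,l})$ is the standard basis. Their first components have norm at most
$e^{CL}$ and span a space of dimension at most $CL$. The Gram matrix is thus the
identity plus a positive semidefinite matrix of rank at most $CL$ and norm at most
$e^{CL}$. Its determinant is at most $e^{CL^2}$.

Order the vectors by decreasing $j$, and for equal $j$ by increasing $l$. The
determinant is the product of the squared distances of each vector from the span
of its predecessors, and each distance is at least $1$. So at least half of the
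distances are at most $\Lambda=\exp(CL^2/(nJ))$. For some $j$, this happens for at
least $n/2$ values of $l$.

For each such $l$, subtract from the vector its projection on the span of its
predecessors. The first component of the difference has the form
$e^{4L}u^j\,P^{(l)}\cdot b$ and has norm at most $\Lambda$. The coefficients of
$P^{(l)}$ in powers of $u$ have Euclidean norm at most $\Lambda$, and
\[
P^{(l)}_l(\zeta)=1,\qquad P^{(l)}_{l'}(\zeta)=0\quad\text{for }l'>l .
\]
We have $|u|\ge1/3$ on $\{|z|=3\}$ if $|\zeta|\le2$, and on $\{|z|=1\}$ otherwise.
Cauchy's formula and the maximum principle give
$\|P^{(l)}\cdot b\|_{\mathbb D}\le C3^Je^{-4L}\Lambda\le e^{-2L}\Lambda$.

The $P^{(l)}$ do not depend on $g$, and $g\cdot P^{(l)}(\zeta)$ equals $g_l$ plus
a combination of earlier coordinates. The probability that all these numbers have
modulus below $\exp(-L^{0.2})$ is therefore at most $\exp(-nL^{0.2}/2)$. Dividing
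a suitable $P^{(l)}$ by $g\cdot P^{(l)}(\zeta)$ proves the claim.

\emph{Step 2: the identity everywhere.} Apply the claim to the first $n$ indices,
with $\zeta=0$ and $J=\lceil L^{0.2}\rceil$. Call the result $P^0$, and note that
$\Lambda_J\le\exp(CL^{0.9})$. The polynomial $q=g\cdot P^0$ has fewer than $J$
roots $\zeta_i$, counted with multiplicity. Write $q=c\prod_iu_i$ with
$u_i=(z-\zeta_i)/(1+|\zeta_i|)$. Since $q(0)=1$, we have $|c|\ge1$.

Condition on $g_1,\dots,g_n$. Apply the claim to the last $n$ indices at each
$\zeta_i$, with $J'=\lceil L^{0.6}\rceil$, and call the results $P^i$. Then
$1-g\cdot P^i=u_is_i$ for a polynomial $s_i$. Since $\|u_i\|_{\mathbb D}\le1$, we
have $\|s_i\|_{\mathbb D}\le\Lambda_{J'}\le\exp(CL^{0.5})$. Extend all vectors by
zero to $2n$ entries, and set
\[
P=\sum_iP^i\prod_{i'<i}u_{i'}s_{i'}+c^{-1}P^0\prod_is_i .
\]
Then
\[
g\cdot P=\sum_i(1-u_is_i)\prod_{i'<i}u_{i'}s_{i'}+\prod_iu_is_i=1,
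\]
because the sum telescopes. The degree is at most $J+JJ'$. The two bounds follow
from $J\Lambda_J\Lambda_{J'}^J\le\exp(CL^{0.9})$. The claim was used at most $J$
times, which gives the stated probability.
\end{proof}

\subsection{Low frequencies}

For an even function $\sigma$ on $\R$ write
$\langle F,\sigma\rangle=\int\wh{\dv F}(\xi)\,\sigma(|\xi|)\,d\xi$. Clearly
\begin{equation}\label{pair0}
|\langle F,\sigma\rangle|\le C\|F\|\,\bigl\||\xi|\sigma(|\xi|)\bigr\| .
\end{equation}
Let $h\in H^1(\R^d)$ be supported in $\overline B_\delta$, let $\nu'$ be a
probability measure, and put
$\sigma(\tau)=\int\wh h(\tau\theta)\wh{\nu'}(\tau\theta)\,d\theta$. Since $\dv F$
is radial, $\langle F,\sigma\rangle=\int\wh{\dv F}\,\wh{\nu'}\,\wh h\,d\xi$.
Plancherel's theorem then gives
\begin{equation}\label{pair1}
|\langle F,\sigma\rangle|\le C\|F*\nu'\|_{L_2(B_\delta)}\|\nabla h\| .
\end{equation}

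\begin{proposition}\label{low}
Let $r<D$ and $m=2d+3$. There is $\delta>0$ with the following property. Let
$\sigma$ be deterministic, even, of type $r$, and real on $\R$, with
$|\sigma(\tau)|\lz(1+|\tau|)^{-m}$ there. Then w.o.p.
\[
|\langle F,\sigma\rangle|\lz
\sqrt N\,\|F*\nu\|_{L_2(\Omega_\delta)}+N^{-1/4}\nn\varphi .
\]
The bound on the exceptional probability does not depend on $\sigma$.
\end{proposition}

\begin{proof}
Fix $x_1\in\Omega$. Then $r_1=\max_{y\in\overline\Omega}|x_1-y|<D$, and we may
assume $r>r_1$. Take $x_0$ and $\delta$ as in Lemma \ref{geo}, with moreover
$r_1+2\delta<r$ and $B(x_1,\delta)\subset\Omega_\delta$. Translate so that $x_0=0$.
Put $p=4n$, with $n$ as in Lemma \ref{bez}.

\emph{Step 1: creating a zero at the origin.} The function
$b_0(\tau)=\iint e^{-i\tau\theta\cdot(y-x_1)}d\pi(y)d\theta$ is even and of type
$r_1+\delta$. It is real and bounded by $1$ on $\R$, and $b_0(0)=1$. Hence
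$|vb_0|\ge1/2$ on a fixed disc about $0$. Let $P$ be the Taylor polynomial of
$\sigma/(vb_0)$ of order $2p-1$. It is real and even, with coefficients at most
$C^p$, so $|Pv|\lz(1+|\tau|)^{-m}$ by Lemma \ref{win}. By \eqref{pair1}, centered
at $x_1$, and Lemma \ref{fluc}, w.o.p.
\[
|\langle F,Pvb_0\rangle|\lz\|F*\pi\|_{L_2(B(x_1,\delta))}
\lz\|F*\nu\|_{L_2(\Omega_\delta)}+N^{-1/2}\nn\varphi .
\]
We may thus replace $\sigma$ by $\sigma-Pvb_0$, which has type $r$ and vanishes to
order $2p$ at $0$. By (A1) and the maximum principle on the unit disc, we now have
\[
|\sigma(\tau)|\lz\min\{1,|\tau|\}^{2p}(1+|\tau|)^{-m},\qquad\tau\in\R .
\]

Write $\lambda=k+\ell$, so that $(1+|\tau|)/\lambda\le1+t_k$ and
$\lambda/(1+|\tau|)\le(1+\ell)(1+t_k)$. By \eqref{pair0} and Lemma \ref{win},
$\sum_{k>N}|\langle F,W_k\sigma\rangle|\lz N^{-1}\|F\|$. It remains to show that
w.o.p., uniformly in $k\le N$,
\begin{equation}\label{onewin}
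|\langle F,W_k\sigma\rangle|\lz
\lambda^{-2}\bigl(\sqrt N\,\|F*\nu\|_{L_2(B_\delta)}+N^{-1/4}\|F\|\bigr).
\end{equation}

\emph{Step 2: the perturbations.} Put $\chi=(\lambda/\tau)^pW_k\sigma$. It is even,
of type $r+\delta$, and vanishes to order $p$ at $0$. By Lemma \ref{win},
$|\chi|\lz\lambda^{-m}(1+t_k)^{-m}$ on $\R$. For $l=0,2,\dots,p$ choose a real
spherical harmonic $Y_l$ of degree $l$ with $\int Y_l^2d\theta=1$; this requires
$d\ge2$. For a compactly supported finite measure $\nu'$ and each of the $2n$
indices $l=2,4,\dots,p$, define the even entire function
\[
b_l[\nu'](\tau)=\int Y_l(\theta)\wh{\nu'}(\tau\theta)\,d\theta
=\int j_l(\tau|y|)\,Y_l(y/|y|)\,d\nu'(y).
\]
The second equality is the Funk--Hecke formula, in which $j_l$ depends only on $l$
and $d$.

Define $G_l$ by $\wh G_l(\tau\theta)=\chi(\tau)Y_l(\theta)$. This is a harmonic
polynomial times $\chi(\tau)/\tau^l$, so $G_l$ is supported in
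$\overline B_{r+\delta}$ by (A1). Moreover
$G_l(\varrho\theta)=\gamma_l(\varrho)Y_l(\theta)$ with $\gamma_l$ real and
$|\gamma_l|\le\|G_l\|_\infty\lz\lambda^{d-m}$. We have $b_l[G_l]=\chi$.

We move $G_l$ into $\Omega_\delta$ without changing these coefficients. By Lemmas
\ref{geo} and \ref{remez}, the Gram matrix of $Y_0,Y_2,\dots,Y_p$ in
$L_2(E_{0,\varrho})$ is at least $e^{-Cp}$ times the identity, for
$0<\varrho\le r+\delta$. Inverting it gives real functions $Z_{l,\varrho}$,
measurable in $\varrho$, vanishing outside $E_{0,\varrho}$ and bounded by $e^{Cp}$,
such that $\int Z_{l,\varrho}Y_{l'}d\theta=\delta_{ll'}$ for $l'=0,2,\dots,p$. The
functions $\psi_l(\varrho\theta)=\gamma_l(\varrho)Z_{l,\varrho}(\theta)$,
$l=2,\dots,p$, vanish outside $\Omega_\delta$ and satisfy
\[
\int\psi_l=0,\qquad b_{l'}[\psi_l]=\delta_{ll'}\chi,\qquad
\|\psi_l\|_\infty\lz\lambda^{d-m}.
\]
Choose a deterministic $\kappa>0$ with $\kappa\sum_l\|\psi_l\|_\infty\le N^{-1/2}$
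and $\kappa^{-1}\lz\sqrt N\lambda^{d-m}$.

\emph{Step 3: change of measure.} For $g\in[-1,1]^{2n}$, the function
$f^g=f_N+\kappa\sum_lg_l\psi_l$ is a probability density, and
$\int f_N^2/f^g\le1+C/N$ by (H$'$). By the Cauchy--Schwarz inequality, every Borel
set $\mathcal B$ of configurations satisfies
\[
\pi^{\otimes N}(\mathcal B)^2\le e^C\,(f^gdx)^{\otimes N}(\mathcal B).
\]
The set on which \eqref{onewin} fails does not depend on $g$. It is therefore
enough to prove \eqref{onewin} w.o.p.\ for the empirical measure $\nu^g$ of a
sample $(X_j^g)$ from $f^g$, where $g$ is uniformly distributed.

Given $g$, couple the pairs $(X_j,X_j^g)$ independently, so that $X_j\ne X_j^g$
with probability at most $CN^{-1/2}$. The conditional law of $(X_j)$ is
$\pi^{\otimes N}$, so $\nu$ is independent of $g$. The difference
$\wh{\nu^g}-\wh\nu-\kappa\sum g_l\wh\psi_l$ is an average of $N$ conditionally
independent centered terms, bounded by $4$ and of variance $O(N^{-1/2})$. By (A2)
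and a grid, it is w.o.p.\ $\lz N^{-3/4}$ on $\{|\xi|\le N^2\}$. Consequently
\begin{equation}\label{chan}
b_l[\nu^g]=b_l[\nu]+\kappa g_l\chi+e_l,\qquad|e_l|\le4\text{ on }\R,\qquad
|e_l|\lz N^{-3/4}\text{ on }[-N^2,N^2].
\end{equation}

\emph{Step 4: the test function.} Being even, $b_l[\nu]$ is an entire function of
\[
z=\frac{\tau^2-k^2}{4\ell\lambda}.
\]
Since $|\tau^2-k^2|\ge|\mathrm{Im}\,\tau|\max\{k,|\mathrm{Im}\,\tau|\}$, the bound
$|z|<8$ implies $|\mathrm{Im}\,\tau|\le64\ell$. Hence
$|b_l[\nu]|\le e^{64(D+1)\ell}=e^{C_0L}$ there. Apply Lemma \ref{bez}
conditionally on $\nu$, and with the resulting polynomials define
\[
\wh h(\tau\theta)=\kappa^{-1}(\tau/\lambda)^p\,\wt W_k(\tau)\sum_lP_l(z)Y_l(\theta).
\]
This is $\wt W_k(|\xi|)$ times a polynomial in $\xi$, so $h$ is supported in
$\overline B_\delta$. For real $\tau$ we have $|z|\le(1+t_k)^2$, and $|z|\le1$ if
$t_k\le2\ell$. Also $|P_l(z)|\le\|P_l\|_{\mathbb D}\max\{1,|z|\}^{\deg P_l}$.
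Lemma \ref{win} gives $|\wh h|\lz\kappa^{-1}(1+t_k)^{-m}$, so
\[
\|\nabla h\|\lz\sqrt N\lambda^{d-m+(d+1)/2}\le\sqrt N\lambda^{-2}.
\]
By \eqref{chan} and $g\cdot P\equiv1$, the function
$\wt\sigma(\tau)=\int\wh h(\tau\theta)\wh{\nu^g}(\tau\theta)d\theta$ equals
\[
\wt\sigma=\wt W_kW_k\sigma+\kappa^{-1}(\tau/\lambda)^p\,\wt W_k
\sum_lP_l(z)\bigl(b_l[\nu]+e_l\bigr).
\]
Where $t_k\le2\ell$, the sum over $l$ is $\lz e^{-L}+N^{-3/4}$. Lemma \ref{win}
controls the region $t_k>2\ell$ and the term $(1-\wt W_k)W_k\sigma$. As $k\le N$,
we obtain
\[
|\wt\sigma-W_k\sigma|\lz N^{-1/4}\lambda^{d-m}(1+t_k)^{-m}.
\]
Applying \eqref{pair1} to $\wt\sigma$ and \eqref{pair0} to the difference proves
\eqref{onewin} for $\nu^g$.
\end{proof}

\subsection{High frequencies}

Write $F_k=W_k(|\nabla|)F$, so that $F=\sum_kF_k$ and $\sum_k\|F_k\|^2\le\|F\|^2$.

\begin{lemma}\label{high}
Let $r,x_0,\delta$ be as in Lemma \ref{geo}, and let $k_0=N^{c_0}$ with
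$0<c_0<1/2$. Then w.o.p.
\[
\Bigl\|\sum_{k>k_0}F_k\Bigr\|_{L_2(B_r)}\lz
\sqrt N\,\|F*\nu\|_{L_2(\Omega_\delta)}+k_0^{-1/8}\nn\varphi .
\]
\end{lemma}

\begin{proof}
Put $B=B(x_0,\delta)$. We first show that w.o.p., for $k_0<k\le N^2$,
\begin{equation}\label{hw}
\|F_k\|_{L_2(B_{r+\delta})}\le C\sqrt N\,\|F_k*\nu\|_{L_2(B)}
+Ck_0^{-1/8}\|F_k\|+CN^{-10}\|F\| .
\end{equation}
Fix $F$ with $\|F\|\le1$, and let $G=F_k$. Consider $\xi_j=G(\cdot-X_j)$ as
elements of $L_2(B)$, and put $S^2=\E\|\xi_1\|^2_{L_2(B)}$. Since $|G|$ is radial,
Lemma \ref{geo} gives $S\ge c\|G\|_{L_2(B_{r+\delta})}$. So \eqref{hw} is trivial
unless $\|G\|\ge N^{-10}$ and $S\ge k_0^{-1/8}\|G\|$, which we assume.

We have $\wh F(\tau\theta)=i\theta\,\Phi(\tau)$, where $\Phi$ is odd, of type $D$,
and bounded by $C$ on $\R$. The function $W_k\Phi$ has type $D+\delta$ and is
negligible for $|\tau|\le k/2$. By (A1),
\[
\|\wh G\|_\infty^2\le C\int_\R|W_k\Phi|^2\le Ck^{1-d}\|G\|^2+N^{-30}
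\le Ck_0^{-1}\|G\|^2 .
\]
By Plancherel's theorem and the bound on $f_N$, the operator $\E\,\xi_1\otimes\xi_1$
has norm at most $Ck_0^{-1}\|G\|^2$. Estimating the centered sum in the
Hilbert--Schmidt norm, we find
\[
\E\Bigl\|\sum_j\xi_j\otimes\xi_j\Bigr\|_{\rm op}
\le(CNk_0^{-1}+\sqrt N)\|G\|^2\le C'Nk_0^{-1}\|G\|^2=:V .
\]
Let $Z=\|\sum_j\xi_j\|_{L_2(B)}=N\|G*\nu\|_{L_2(B)}$. Independence gives
\[
\E Z^2=NS^2+N(N-1)\|\E\xi_1\|_{L_2(B)}^2\ge NS^2 .
\]
Apply (A3) to linear functionals of norm at most one, with $U=\|G\|$. It yields
first $\operatorname{Var}Z\le C(V+U^2)=o(NS^2)$, so that $\E Z\ge\sqrt NS/2$. It
then yields
\[
\mathbb P\bigl(Z<\sqrt NS/4\bigr)\le C\exp(-ck_0^{3/4}).
\]
Outside this event, \eqref{hw} holds for our fixed $F$.

On $[k-2\ell,k+2\ell]$, the function $\Phi$ is within $e^{-L}$ of its Taylor
polynomial of degree $CL$ at $k$. By Lemma \ref{win}, the set $\{F_k:\|F\|\le1\}$
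thus lies at negligible distance from a space of dimension $CL$. It has an
$N^{-11}$-net in $L_2$ with at most $\exp(CL^2)$ elements. Since
$\|G*\nu\|\le\|G\|$, a union bound over the net and over $k$ proves \eqref{hw}.

It remains to sum. Up to a negligible multiple of $\|F\|$, $F_k$ equals
$\wt W_k(|\nabla|)F_k$, which coincides on $B_r$ with
$\wt W_k(|\nabla|)(1_{B_{r+\delta}}F_k)$. As $\sum_k\wt W_k^2\le2\ell+1$, we get
\[
\Bigl\|\sum_{k_0<k\le N^2}F_k\Bigr\|^2_{L_2(B_r)}\lz
\sum_{k_0<k\le N^2}\|F_k\|^2_{L_2(B_{r+\delta})}+N^{-2}\|F\|^2 .
\]
On $B$ we have $F_k*\nu=W_k(|\nabla|)\bigl(1_{B(x_0,2\delta)}(F*\nu)\bigr)$, so
$\sum_k\|F_k*\nu\|^2_{L_2(B)}\le\|F*\nu\|^2_{L_2(\Omega_\delta)}$. Finally,
$\|\sum_{k>N^2}F_k\|\le CN^{-2}(\|F\|+\|\nabla F\|)\le CN^{-1}\nn\varphi$.
Inserting \eqref{hw} completes the proof.
\end{proof}

\begin{proposition}\label{field}
Let $r<D$, $0<\gamma\le1/8$ and $c_1=\gamma/(8m+8)$. There is $\varepsilon>0$ such
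that w.o.p.
\[
\|F\|_{L_2(B_r)}\lz N^{1/2+\gamma}\|F*\nu\|_{L_2(\Omega_{2\varepsilon})}
+N^{-c_1}\nn\varphi .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{high} with $k_0=N^{\gamma/(m+1)}$ and $r+\delta<D$. It remains to
bound $F^\flat=W^\flat(|\nabla|)F$, where
$W^\flat=\sum_{k\le k_0}W_k\lz N^\gamma(1+|\tau|)^{-m}$. With
$j_0(\tau)=\int e^{-i\tau\theta_1}d\theta$, we have
\[
\dv F^\flat(x)=(2\pi)^{-d}\bigl\langle F,\;W^\flat j_0(|x|\,\cdot)\bigr\rangle .
\]
Apply Proposition \ref{low}, with $r+\delta$ in place of $r$, to
$N^{-\gamma}W^\flat j_0(\varrho\,\cdot)$ for $\varrho$ in a grid of mesh $1/N$ in
$[0,r]$. Since $\|\nabla\dv F^\flat\|_\infty\lz N^\gamma\|F\|$, for small
$\varepsilon$ we get
\[
\sup_{B_r}|\dv F^\flat|\lz N^{1/2+\gamma}\|F*\nu\|_{L_2(\Omega_{2\varepsilon})}
+N^{\gamma-1/4}\nn\varphi .
\]
The field $F^\flat$ is radial, so the divergence theorem gives
$|F^\flat|\le\frac rd\sup_{B_r}|\dv F^\flat|$ on $B_r$.
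\end{proof}

\subsection{From the agents to the field}

Put $Q_\varepsilon(\varphi)=\int_{\Omega_\varepsilon}|F*\nu|^2d\nu\le Q(\varphi,\nu)$.

\begin{proposition}\label{samp}
Let $\gamma=\frac18\min\{s/d,2\omega,\beta\}$ and $\varepsilon>0$. Then w.o.p.
\[
\|F*\nu\|^2_{L_2(\Omega_{2\varepsilon})}\lz
N^{4\gamma}Q_\varepsilon(\varphi)+N^{-1-4\gamma}\nn\varphi^2 .
\]
\end{proposition}

\begin{proof}
Piecewise linear interpolation on $N^6$ equal subintervals of $[0,D]$ changes
$\varphi$ uniformly by at most $CN^{-2}\nn\varphi$, and at most doubles
$\nn\varphi$. We may thus work in a space of dimension $N^6$, where Lemma
\ref{cher} applies.

Let $N_1=\lceil N^{1-4\gamma}\rceil$ and $\vartheta=N_1/N$. Write
$\nu=\vartheta\nu_1+(1-\vartheta)\nu_2$, where $\nu_1$ is the empirical measure of
the first $N_1$ points. Then
\[
F*\nu=u+\vartheta F*(\nu_1-\pi),\qquad u=F*\pi+(1-\vartheta)F*(\nu_2-\pi),
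\]
and $u$ does not depend on these points. By Lemma \ref{fluc},
\begin{equation}\label{s1}
\|F*\nu-u\|^2\lz N^{-1-4\gamma}\nn\varphi^2 .
\end{equation}

\emph{Step 1: the same bound in $L_2(\nu_1)$.} Consider the operator
\[
\mathcal A\varphi=\Bigl(\sum_{j\le N_1,\;j\ne i}
\bigl[F(X_i-X_j)-F*\pi(X_i)\bigr]\Bigr)_{i\le N_1}\in\R^{dN_1}.
\]
For $I\subset\{1,\dots,N_1\}$, let $\mathcal A_I$ retain only the terms with
$i\in I$ and $j\notin I$. Then $\mathcal A$ is four times the average of the
$\mathcal A_I$. Suppose $N_1/3\le|I|\le2N_1/3$. Lemma \ref{fluc} for the points
outside $I$, followed by Lemma \ref{cher} for those in $I$, gives w.o.p.
\[
\|\mathcal A_I\|^2\lz N_1^2+N_1N_*\lz N_1^2 .
\]
The remaining sets $I$ form a negligible fraction, and $\|\mathcal A_I\|\le CN^3$
always. By Markov's inequality, w.o.p.\ the fraction of sets violating the
displayed bound is at most $N^{-3}$. Hence $\|\mathcal A\|\lz N_1$. Since
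$N_1F*(\nu_1-\pi)(X_i)=(\mathcal A\varphi)_i-F*\pi(X_i)$ and $|F*\pi|\le C\|F\|$,
the bound \eqref{s1} holds in $L_2(\nu_1)$ as well. Therefore
\begin{equation}\label{s2}
q(\varphi):=\int_{\Omega_\varepsilon}|u|^2d\nu_1\lz
N^{4\gamma}Q_\varepsilon(\varphi)+N^{-1-4\gamma}\nn\varphi^2 .
\end{equation}

\emph{Step 2: sampling $u$.} Condition on $\nu_2$, on the event of Lemma
\ref{fluc}. Then $\|u\|_\infty\lz\nn\varphi$, and Lemma \ref{cher} gives
\begin{equation}\label{s3}
\|u\|^2_{L_2(\Omega_\varepsilon)}\lz q(\varphi)+N_1^{-1}\nn\varphi^2 .
\end{equation}
To improve the last term, let $\eta$ be a mollifier at scale $N^{-1/(2d)}$. By (H)
and (H$'$), $\|f_N-f_N*\eta\|\le CN^{-4\gamma}$. Thus
\[
\|u-u*\eta\|_\infty\le\|F\|\,\|f_N-f_N*\eta\|+2\|F*(\nu_2-\pi)\|_\infty
\lz N^{-4\gamma}\nn\varphi .
\]
Since $\|\eta\|^2\le C\sqrt N$, it follows that
\[
\sup_{\Omega_{2\varepsilon}}|u|^2\lz
\sqrt N\,\|u\|^2_{L_2(\Omega_\varepsilon)}+N^{-8\gamma}\nn\varphi^2 .
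\]
Apply Lemma \ref{cher} again, with this majorant, and insert \eqref{s3}. We get
\[
\|u\|^2_{L_2(\Omega_{2\varepsilon})}\lz
q(\varphi)+\bigl(N^{-3/2+8\gamma}+N^{-1-4\gamma}\bigr)\nn\varphi^2 .
\]
As $\gamma\le1/32$, the assertion follows from \eqref{s1} and \eqref{s2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{snap}, for all laws satisfying {\rm(H$'$)}]
Propositions \ref{field} and \ref{samp} give $\varepsilon>0$ such that, w.o.p.\ on
$\mathcal H$,
\[
\|F\|_{L_2(B_r)}\lz N^{1/2+\beta}Q_\varepsilon(\varphi)^{1/2}+N^{-c_1}\nn\varphi .
\]
The exponent $c_1$ does not depend on $r$. Only distances up to
$D-\varepsilon+o(1)$ enter $Q_\varepsilon$. Take a Lipschitz cutoff
$0\le\zeta\le1$ which equals $1$ on $[0,\max\{r,D-\varepsilon/2\}]$ and vanishes
beyond some $r'<D$. For $\varphi\in H^1(K)$, the estimate applied to $\zeta\varphi$
yields
\[
\|F^{[\varphi]}\|_{L_2(B_r)}\lz N^{1/2+\beta}Q(\varphi,\nu)^{1/2}
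+N^{\beta-1}\|\varphi\|_{H^1(0,D)}+N^{-c_1}\|F^{[\varphi]}\|_{L_2(B_{r'})}.
\]
Repeat with $r'$ in place of $r$. After $\lceil1/c_1\rceil$ steps the last term is
$\lz N^{-1}\|\varphi\|_{H^1(0,D)}$. Since $\beta$ is arbitrarily small,
\eqref{eq:snap} follows.
\end{proof}

\section{Convergence of the minimizers}\label{sec:main}

\subsection{Comparison with independent agents}

Let $\bar\mu^N(t)$ be the empirical measure of the points
$\bar x_i(t)=\ct_t(x_i(0))$, which are independent with law $\mu(t)$. The next
lemma does not use (H).

\begin{lemma}\label{comp}
W.o.p., for all $b\in X_{M,K}$ and $t\in[0,T]$,
\begin{gather}
\bigl|Q(b-a,\mu^N(t))^{1/2}-Q(b-a,\bar\mu^N(t))^{1/2}\bigr|\lz tN^{-1/2},\label{c1}\\
\Ea(b)\lz\En(b)+N^{-1}.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Point evaluations are uniformly bounded on $H^1(K)$. By (A2) in the dual space and
a grid in $(t,x)$, w.o.p.
\begin{equation}\label{c3}
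\bigl|F^{[b]}*(\bar\mu^N(t)-\mu(t))(x)\bigr|\lz N^{-1/2}
\qquad(b\in X_{M,K},\ t\le T,\ |x|\le R).
\end{equation}
Taking $b=a$ and using Gronwall's lemma, we get
$\max_i|x_i(t)-\bar x_i(t)|\lz tN^{-1/2}$. The fields $F^{[b-a]}$ are uniformly
Lipschitz on $B_{2R}$, so \eqref{c1} follows.

The forms $q_i(\varphi)=\frac1T\int_0^T|F^{[\varphi]}*\mu(t)(\bar x_i(t))|^2dt$ are
i.i.d., have mean $\Ea(a+\varphi)$, and are bounded by $C\|\varphi\|^2_{H^1(K)}$.
Apply Lemma \ref{cher} to piecewise linear functions with $N$ equal pieces, which
interpolate $b-a$ with error $O(1/N)$. This gives
$\Ea(b)\lz\frac1N\sum_iq_i(b-a)+N^{-1}$. Now \eqref{c3} and \eqref{c1} yield
\eqref{c2}.
\end{proof}

By minimality and \eqref{approx},
\begin{equation}\label{min}
\En(\wh a_N)\le CN^{-2\alpha}.
\end{equation}
Together with \eqref{c2} and \eqref{coer}, this proves Proposition \ref{coercase}.

\subsection{Continuation to larger distances}

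The mean-field functional need not determine the kernel. It does so, however, once
the kernel is known on a long enough initial interval.

\begin{lemma}\label{cont}
Let $\mu$ be a compactly supported probability measure, $x\in\R^d$, and
$r_0=\max_{y\in\supp\mu}|x-y|$. Let $\varphi$ be locally Lipschitz and vanish on
$[0,r_*]$, where $r_*>r_0$. If $F^{[\varphi]}*\mu=0$ on $B(x,\varrho)$, then
$\varphi=0$ on $[0,r_0+\varrho]$.
\end{lemma}

\begin{proof}
Take $x=0$ and put $\Psi=\dv F^{[\varphi]}$. Let $\mu^\circ$ be the average of $\mu$
over the orthogonal group, and $\mu^1$ its first marginal. Then $\Psi*\mu^\circ=0$
on $B_\varrho$. The measure $\mu^1$ is even, and $\min\supp\mu^1=-r_0$ because
$\mu$ is positive.

For even $u\in C_c^\infty(\R)$, let $u^\sharp$ be the function on $\R^d$ with
Fourier transform $\wh u(|\xi|)$. By the Paley--Wiener theorem, for every $r$ the
map $u\mapsto u^\sharp$ is a continuous bijection from the even functions in
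$C_c^\infty(-r,r)$ onto the radial functions in $C_c^\infty(B_r)$. Define an even
distribution $g$ on $\R$ by $g(u)=\int\Psi u^\sharp$. It vanishes on $(-r,r)$ if
and only if $\Psi$ vanishes on $B_r$. Since $(u*\mu^1)^\sharp=u^\sharp*\mu^\circ$,
we have $g*\mu^1=0$ on $(-\varrho,\varrho)$.

Split $g=g_++g_-$, with supports in $[r_*,\infty)$ and $(-\infty,-r_*]$. As
$r_*>r_0$, the distributions $g_\pm*\mu^1$ are supported in opposite open
half-lines. Hence $g_+*\mu^1=0$ on $(-\infty,\varrho)$. By (A4), $g_+$ vanishes on
$(-\infty,r_0+\varrho)$. So $\Psi=0$ on $B_{r_0+\varrho}$, and the divergence
theorem concludes.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (ii). We may assume $\alpha\le2$. Put $t_*=N^{-(2\alpha-1)/3}$.

The density of $\mu(t)$ is $f_t=(f\circ\ct_t^{-1})\,|\det\nabla\ct_t^{-1}|$. It is
bounded uniformly on $[0,T]$, so
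$\|\varphi\|_{L_2([0,r],\rho)}\le C\|F^{[\varphi]}\|_{L_2(B_r)}$. On bounded sets,
$\ct_t^{\pm1}-\mathrm{id}$ is $O(t)$ in $W^1_\infty$. The mollification of $f$ at
scale $\sqrt t$ is $Ct^{-1/2}$-Lipschitz and within $Ct^{s/2}$ of $f$ in $L_2$.
Comparing with it gives $\|f_t-f\|\le Ct^{s/2}$. Hence $(f_{t_N})$ satisfies (H$'$)
for every sequence $t_N\in[0,t_*]$.

It follows that the probability that \eqref{eq:snap} fails for $\nu=\bar\mu^N(t)$
is negligible uniformly in $t\le t_*$. By Fubini's theorem and Markov's inequality,
w.o.p.\ it fails on a subset of $[0,t_*]$ of measure at most $t_*/4$. Let
$\varphi=\wh a_N-a$. By \eqref{min}, $Q(\varphi,\mu^N(t))\le CN^{-2\alpha}/t_*$
outside a set of times of measure $t_*/2$. Choose $t\le t_*$ outside both sets.
Then \eqref{eq:snap} and \eqref{c1} give
\begin{equation}\label{rate}
\|F^{[\varphi]}\|^2_{L_2(B_r)}\lz
N^\beta\Bigl(\frac{N^{1-2\alpha}}{t_*}+t_*^2+N^{-2}\Bigr)\le3N^\beta t_*^2 .
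\end{equation}
As $\beta$ is arbitrary, this proves (ii).

We turn to (i). By \eqref{rate}, \eqref{c2}, \eqref{min} and the Borel--Cantelli
lemma, almost surely $\Ea(\wh a_N)\to0$ and $F^{[\wh a_N-a]}\to0$ in $L_2(B_r)$ for
every $r<D$. The set $X_{M,K}$ is compact for uniform convergence. Let $\wh a$ be
any limit point of $(\wh a_N)$, and let $\varphi=\wh a-a$, extended by a constant
beyond $2R$. Then $\varphi=0$ on $[0,D]$ and $\Ea(\wh a)=0$. By continuity and the
positivity of $f$,
\[
F^{[\varphi]}*\mu(t)=0\quad\text{on }\ct_t(\Omega),\qquad t\in[0,T].
\]

The function $\Delta(t,x)=\max_{y\in\overline\Omega}|\ct_tx-\ct_ty|$ is continuous
on $[0,T]\times\Omega$. Let $D_T\le2R$ be its supremum, so that
$\supp\rho\subset[0,D_T]$. Let $r_*\ge D$ be the largest number in $K$ such that
$\varphi=0$ on $[0,r_*]$, and suppose $r_*<D_T$. Since $\Delta(0,x)<D$, there is a
path in $[0,T]\times\Omega$ from a point with $\Delta<r_*$ to a point with
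$\Delta>r_*$. By compactness there is $\varrho>0$ such that
$B(\ct_tx,\varrho)\subset\ct_t(\Omega)$ all along the path. At some point of the
path we have $r_*-\varrho<\Delta<r_*$. Lemma \ref{cont} then gives $\varphi=0$ on
$[0,\Delta+\varrho]$, contradicting the maximality of $r_*$. Hence every limit
point equals $a$ on $[0,D_T]$, which proves (i).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We first recall why the coercive case of \cite{BFHM} does not cover (H); compare
\cite{LL}. Let $\varphi_j(r)=\sin(jr)$. By the Riemann--Lebesgue lemma and dominated
convergence, $\Ea(a+\varphi_j)\to0$, whereas
$\|\varphi_j\|^2_{L_2(\R_+,\rho)}\to\rho(\R_+)/2$. Both sides of \eqref{coer} are
quadratic in $b-a$. So \eqref{coer} fails as soon as
$M>\|a\|_{L_\infty(K)}+\|a'\|_{L_\infty(K)}$.

\subsection{The exponent $2$}

The following argument is classical in the theory of widths \cite{Pk}.

\begin{proposition}
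Assume {\rm(H)} and let $0<r<D$. There is $c>0$ such that every configuration of
$N$ points is stationary for some $\varphi\in X_{M,K}$ supported in $[r/2,r]$ with
$\int\varphi^2\ge cN^{-2}$. In particular, for $a=0$ and $V_N=X_{M,K}$ there is
always a minimizer with $\|\wh a_N-a\|^2_{L_2([0,r],\rho)}\ge c'N^{-2}$.
\end{proposition}

\begin{proof}
Divide $[r/2,r]$ into $2dN$ equal intervals, and place on each a hat function of
height $c_2/N$. For small $c_2$, all combinations with coefficients in $[-1,1]$ lie
in $X_{M,K}$. Stationarity imposes $dN$ homogeneous linear conditions on the
coefficients. An extreme point of the resulting section of the cube has at least
$dN$ coordinates equal to $\pm1$, and this gives $\varphi$. If $a=0$, then
$\En(\varphi)=0$, and by Lemma \ref{geo} the density of $\rho$ is bounded below on
$[r/2,r]$.
\end{proof}

The kernels $\varphi$ and $-\varphi$ produce identical observations. Hence no method
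has squared error $o(N^{-2})$ simultaneously for all kernels in $X_{M,K}$, for any
initial configuration. By Theorem \ref{snap}, matching the initial velocities within
$X_{M,K}$ attains $N^{-2+o(1)}$ in this simultaneous sense, w.o.p. Since $\varphi$
depends on the configuration, we claim no lower bound for other estimators at a
kernel fixed in advance.

\subsection{The threshold $1/2$}

\begin{proposition}
Let $\mu_0$ be uniform on the unit ball and $a=0$. There is $\varphi_0\in X_{M,K}$,
nonzero in $L_2(\R_+,\rho)$, with $\Ea(\varphi_0)=0$. For every $\alpha\in(0,1/2)$
there are sets $V_N$ satisfying \eqref{approx} such that $\wh a_N=\varphi_0$ with
probability tending to one.
\end{proposition}

\begin{proof}
The transform $\wh\mu_0$ vanishes on some sphere $\{|\xi|=k\}$. Define the analytic
kernel $\varphi_0$ by $F^{[\varphi_0]}=c\nabla j_0(k|\cdot|)$, with $c>0$ small. The
Fourier transform of this field is a measure on that sphere, so
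$F^{[\varphi_0]}*\mu_0=0$. Thus $\Ea(\varphi_0)=0$ and, by independence,
$\E\,\En(\varphi_0)\le C/N$. Let $V_N$ consist of $\varphi_0$ and the constant
$N^{-\alpha}$. At the constant, $\En$ equals $N^{-2\alpha}$ times the empirical
variance of the positions. Markov's inequality concludes.
\end{proof}

In this example the mean-field functional does not distinguish $a$ from $\varphi_0$.
By Theorem \ref{main}, the discrete minimizers nevertheless converge to $a$ whenever
$\alpha>1/2$.

\section{Appendix}

\subsection{Standard results}

\begin{itemize}
\item[(A1)] (Paley--Wiener theory; see \cite[Theorem 7.3.1]{Ho}.) If $\sigma$ has
type $r$ and is bounded on $\R$, then
$|\sigma(\tau)|\le e^{r|\mathrm{Im}\,\tau|}\sup_\R|\sigma|$ and
$\sup_\R|\sigma|^2\le r\int_\R|\sigma|^2$. If $\sigma$ is also even, then
$\sigma(|\xi|)$ is the Fourier transform of a distribution supported in
$\overline B_r$.
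\item[(A2)] (Bernstein's inequality in Hilbert spaces \cite{Pi}.) Let $\xi_j$ be
independent and centered, with $\|\xi_j\|\le U$ and $\sum_j\E\|\xi_j\|^2\le V$. Then
$\|\sum_j\xi_j\|\le C(\sqrt{Vt}+Ut)$ with probability at least $1-2e^{-t}$.
\item[(A3)] (Talagrand \cite[Theorem 1.4]{Ta}.) Let $X_j$ be independent and
$Z=\sup_g\sum_jg(X_j)$, over a countable class of functions with $|g|\le U$, not
necessarily centered. If $\E\sup_g\sum_jg(X_j)^2\le V$, then
$\mathbb P(|Z-\E Z|\ge t)\le C\exp(-c\min\{t^2/V,t/U\})$.
\item[(A4)] (Titchmarsh; \cite[Theorem 4.3.3]{Ho}, after a cutoff.) Let $g_1,g_2$ be
nonzero distributions on $\R$, with $\supp g_1$ bounded below and $\supp g_2$
compact. Then $\min\supp(g_1*g_2)=\min\supp g_1+\min\supp g_2$.
\end{itemize}

\subsection{Two technical lemmas}

\begin{lemma}\label{cher}
Let $q_1,\dots,q_J$, with $J\ge L$, be i.i.d.\ nonnegative quadratic forms on a space
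of dimension at most $N^C$. Suppose $q_i\le q_*$, where $q_*$ is deterministic and
positive definite. Put $\bar q=\E q_1$ and $\wh q=\frac1J\sum_iq_i$. Then w.o.p.
\[
\bar q\le2\wh q+\frac LJq_*,\qquad\wh q\le2\bar q+\frac LJq_* .
\]
\end{lemma}

\begin{proof}
Choose coordinates in which $J\bar q+Lq_*$ is the identity. The forms
$q_i+\frac LJq_*$ then have norm at most $2/L$, and their means sum to the identity.
By the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}, the spectrum of their sum
lies in $[1/2,2]$ with probability at least $1-2N^Ce^{-cL}$.
\end{proof}

\begin{lemma}\label{remez}
Let $E\subset S^{d-1}$ have measure at least $c>0$. Every polynomial $P$ of degree at
most $p$, $p\ge1$, satisfies $\sup_{S^{d-1}}|P|\le e^{Cp}\|P\|_{L_2(E)}$, with
$C=C(c,d)$.
\end{lemma}

\begin{proof}
The set $E'=\{\theta\in E:|P|^2\le\frac2c\|P\|^2_{L_2(E)}\}$ has measure at least
$c/2$. By polar coordinates about a maximum point of $|P|$, some great circle through
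that point meets $E'$ in a set of length at least $c'(c,d)$. On this circle $P$ is a
trigonometric polynomial of degree at most $p$. The Remez--Tur\'an inequality
\cite{Na} bounds its maximum by $(C/c')^{2p}\sup_{E'}|P|$.
\end{proof}

\end{document}
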